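\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ja}{J_\alpha(\R)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Aan}{A_{(\alpha,n)}}
\newcommand{\conc}{{}^\frown}
\newcommand{\restr}{{\upharpoonright}}
\DeclareMathOperator{\OD}{OD}
\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Col}{Coll}

\begin{document}
\title{Mouse Sets at Almost Every Level of $L(\R)$}
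\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume determinacy in $L(\R)$, and let $\OD^\alpha_k$ be the set of reals which are $\Sigma_k$ definable over $\Ja$ from a countable ordinal. We show that for each $\alpha\geq2$ there is at most one $k$ for which $\OD^\alpha_k$ could fail to be the set of reals of a mouse. There is no such $k$ unless $\alpha$ ends a weak gap or is the successor of the end of a strong gap. In particular, Rudominer's conjecture that $\Aan$ is a mouse set holds whenever $n\neq1$, and it holds for $n=1$ unless $\alpha$ succeeds a strong gap. The exceptional level remains open.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Martin, Steel and Woodin showed that the reals which are $\Delta^1_{n+2}$ in a countable ordinal are the reals of the canonical model with $n$ Woodin cardinals \cite{St3}. We are concerned with the analogues of this theorem higher up in $L(\R)$, and we first review what is known. Our background theory is $\mathrm{ZF}+\mathrm{AD}+V=L(\R)$, which implies DC.

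A \emph{mouse set} is a set $\R\cap M$, where $M$ is a countable $\omega_1$-iterable premouse. Formulas interpreted in $\Ja$ may use a constant for $\R$. For $\alpha\geq2$ and $k\geq1$, put $y\in\OD^\alpha_k$ if there are a $\Sigma_k$ formula $\varphi$ and $\xi<\omega_1$ such that, for every $w\in\WO$ with $|w|=\xi$, $y$ is the only real with $\Ja\models\varphi(y,w)$. Let $\OD^{<\alpha}$ be the set of reals definable in this way over some $J_\beta(\R)$ with $\beta<\alpha$.

An ordinal $\alpha$ is \emph{projective-like} if it begins a $\Sigma_1$-gap and $\Ja$ is not admissible. For such $\alpha$, Rudominer \cite{Ru1} considered the pointclasses $\Sigma_{(\alpha,0)}=\Sigma_1(\Ja)$ and $\Sigma_{(\alpha,n+1)}=\exists^\R\neg\Sigma_{(\alpha,n)}$. He let $A_{(\alpha,0)}=\OD^{<\alpha}$, and for $n\geq1$ he let $\Aan$ be the set of reals which are $\Delta_{(\alpha,n)}$ in a countable ordinal. He showed that $A_{(\alpha,0)}=\OD^\alpha_1$ and $\Aan\subseteq\OD^\alpha_{n+1}$, asked whether equality always holds, and conjectured that $\Aan$ is always a mouse set. From $\omega$ Woodin cardinals he proved the following.

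\begin{theorem}[Rudominer]
If $(2,0)\leq_{\rm lex}(\alpha,n)\leq_{\rm lex}(\omega_1^{\omega_1},0)$, and either $n=0$ or $\cof(\alpha)>\omega$, then $\Aan$ is a mouse set.
\end{theorem}

Woodin proved that $\OD^{<\alpha}$ is a mouse set for limit $\alpha$ \cite{St5}, and later settled the case $(\alpha,n)=(2,1)$ \cite{Ru2}. The strongest earlier result we know for $n\geq1$ is from \cite{Sc1}.

\begin{theorem}[Schlutzenberg]\label{sch}
Let $\alpha$ be projective-like with $\cof(\alpha)\leq\omega$, and suppose $\alpha$ is not the successor of the end of a strong gap. Then $\Aan=\OD^\alpha_{n+1}$ is a mouse set for all $n$.
\end{theorem}

This leaves three kinds of ordinals: projective-like ordinals of uncountable cofinality, successors of strong gaps, and ends of weak gaps. We treat all three. Call $\alpha$ \emph{critical} if it is of the second or third kind. Let $m(\alpha)$ be the least $m$ such that some partial map from $\R$ onto $\Ja$ is $\Sigma_m$ over $\Ja$ in parameters. Together with the theorems just quoted, our work gives the following.

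\begin{theorem}\label{main1}
Let $\alpha\geq2$ be projective-like and $n\geq0$. If $n=1$, assume that $\alpha$ is not the successor of the end of a strong gap. Then $\Aan=\OD^\alpha_{n+1}$, and this is a mouse set.
\end{theorem}

\begin{theorem}\label{main2}
Let $\alpha\geq2$ and $k\geq1$. If $\alpha$ is critical, assume that $k\neq m(\alpha)+1$. Then $\OD^\alpha_k$ is a mouse set.
\end{theorem}

One would like to delete the exception from each theorem. We have not been able to do so; see Remark \ref{left}.

As in \cite{St3} and \cite{Ru1}, the proof has a comparison half and a correctness half. The difference is that we do not describe the mice in advance by a large cardinal property. Instead we show that every mouse is either singled out by a condition of the right complexity, or is big enough to contain $\OD^\alpha_k$. In Section \ref{s:comp} we compare mice while making a real generic. This is a known device, used here to weaken the iterability condition. Section \ref{s:corr} shows that a mouse to which this comparison does not apply is big. These two results carry the dichotomy from $k$ to $k+1$, and Section \ref{s:unc} starts the induction when $\cof(\alpha)>\omega$.

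At a critical ordinal the scales require a real parameter. In Section \ref{s:cone} we prove a general mouse set theorem on a Turing cone, by a game of the kind Steel used in \cite{St2}. We do not claim priority for cone results: the relation between mice and operators on degrees is discussed in \cite{St5}, and \cite[\S3]{Sc1} analyzes the critical ordinals on a cone by means of ladder mice. We use neither of these analyses. In Section \ref{s:crit} we remove the parameter, at the cost of one quantifier. Section \ref{s:concl} assembles the cases.

\section{Prerequisites}

\noindent\textbf{Gaps and Pointclasses}
\medskip

Our reference is \cite{St1}. A critical ordinal $\alpha$ either ends a weak gap $[\mu,\alpha]$, or equals $\gamma+1$ for a strong gap $[\mu,\gamma]$. In the second case it is projective-like.

Let $\alpha$ be projective-like or critical, and let $m=m(\alpha)$. If $\alpha$ is projective-like then $m=1$; put $p=\emptyset$. Otherwise let $p$ list the standard parameters of $\Ja$ through level $m$ and its projecta below level $m$. In both cases there is a partial map $f$ from $\R$ onto $\Ja$ which is $\Sigma_m$ in $p$. Moreover $\{p\}$ is $\Sigma_{m+2}$: that a parameter generates $\Ja$ is a $\Pi_{m+1}$ statement, and a smaller parameter would generate $\Ja$ just in case it generated $p$.

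Let $\Gamma_m$ be the class of sets of reals which are $\Sigma_m$ over $\Ja$ in $p$, and let $\cP_m$ be the class of their Boolean combinations. Put $\Gamma_{k+1}=\exists^\R\neg\Gamma_k$, and let $\cP_{k+1}$ be the class of Boolean combinations of sets in $\exists^\R\cP_k$. For projective-like $\alpha$ we have $\Gamma_{n+1}=\Sigma_{(\alpha,n)}$. Each $\Gamma_k$ contains the analytical sets, and for $k>m$ it is closed under $\forall^\omega$. Replacing quantifiers over $\Ja$ by quantifiers over the domain of $f$, we see that for $k>m$ every lightface $\Sigma_k$ set of reals is in $\exists^\R\cP_{k-1}$. Conversely, sets in $\Gamma_k$ are lightface $\Sigma_k$ if $p=\emptyset$ or $k\geq m+2$. A relation on countable objects is said to be in a pointclass if its set of codes is.

\begin{fact}[Steel \cite{St1}]\label{f:scales}
If $\alpha$ is projective-like, $\Gamma_1$ has the scale property. If $\alpha$ is critical, then $\Gamma_m$ has a universal set with a $\Gamma_m$-norm whose length has cofinality $\omega$. Also, the boldface class associated to $\Gamma_m$ has the scale property, and it consists of the countable unions of sets of reals in $\Ja$.
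\end{fact}

\begin{fact}[Martin \cite{Ma}]\label{f:martin}
If $[\mu,\gamma]$ is a strong gap, then $\OD^\gamma_k(x)=\OD^{<\mu}(x)$ for all $k$ and all reals $x$.
\end{fact}

Membership in $\OD^{<\alpha}(x)$ is a $\Sigma_1$ statement about reals. So for critical $\alpha$ of either kind, $\OD^{<\alpha}(x)=\OD^{<\mu}(x)$.

\medskip
\noindent\textbf{Mice and $Q$-structures}
\medskip

Our reference is \cite{St4}. All premice are $\omega$-small, and hence tame. The letter $a$ stands for a real, or for a countable transitive set with a wellorder. An \emph{$a$-candidate} is a sound $a$-premouse which projects to $a$, and an \emph{$a$-mouse} is an $\omega_1$-iterable $a$-candidate. A candidate is coded by its theory, relative to an enumeration of $a$. Two premice are \emph{comparable} if one is an initial segment of the other. Since $\omega_1$ is measurable, any two $a$-mice are comparable. A mouse has a unique strategy, and this strategy extends to finite stacks of normal trees \cite{Sc2}.

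\begin{fact}[Woodin; see \cite{St5}]\label{f:woodin}
Let $\alpha$ be a limit ordinal which begins a gap. Suppose $b\subseteq a$ is ordinal definable from $a$ and its members over some $J_\beta(\R)$, $\beta<\alpha$. Then $b$ belongs to an $a$-mouse with a strategy in $\Ja$.
\end{fact}

So $\OD^{<\alpha}$ is a mouse set for such $\alpha$. Applying the fact at the last gap, every subset of $a$ which is ordinal definable from $a$ belongs to an $a$-mouse.

\begin{fact}[Becker--Kechris \cite{BK}; see \cite{St5}]\label{f:bk}
Let $\alpha$ be projective-like with $\cof(\alpha)>\omega$, and let $T$ be the tree of a $\Gamma_1$-scale on a universal $\Gamma_1$ set. Then every $b\subseteq a$ in $L[T,a]$ satisfies the hypothesis of Fact \ref{f:woodin}.
\end{fact}

Let $K$ be a premouse of height $\delta$ with no largest cardinal. A \emph{$Q$-structure for $K$} is a $\delta$-sound premouse $Q\unrhd K$ which is minimal such that either $Q$ projects below $\delta$, or the Woodinness of $\delta$ fails definably over $Q$. By tameness $Q$ can be regarded as a $K$-candidate; we allow $Q=K$. Comparable $Q$-structures for $K$ are equal. For a normal tree $\cT$ of limit length on a candidate, $M(\cT)$ is the common part model. Each cofinal wellfounded branch $b$ yields a $Q$-structure $Q(b,\cT)$ for $M(\cT)$, and $Q(b,\cT)$ determines $b$.

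Let $\B_K$ be the extender algebra of $K$ on $\omega$ generators. Its axioms are induced by those $E$ on the $K$-sequence for which $\nu(E)$ is inaccessible in $K$. Call a real \emph{$K$-generic} if it satisfies these axioms. The components of a $K$-generic real are $K$-generic. If $Q\neq K$ is a $Q$-structure for $K$, then every $K$-generic real is $\B_K$-generic over $Q$. In that case a $K$-generic $w\in\WO$ has $|w|<\delta$: an axiom induced by an extender with critical point $\kappa$ says that no integer has rank $\kappa$ in $w$.

Finally we use the level-by-level translation between mice and their small generic extensions \cite{SS}. Suppose $Q$ is an $a$-mouse extending a model of $\mathrm{ZF}^-$, and $g$ is generic over $Q$ for a poset definable over $a$. Then $Q[g]$ can be reorganized as an $(a,g)$-mouse, from which $Q$ is uniformly recovered. The two have the same iteration trees and the same strategy. If $h:\omega\to a$ is generic for the collapse, we let $x_h$ be the real coding $a$ by way of $h$, and regard $Q[h]$ as an $x_h$-mouse.

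\section{A Comparison Theorem}\label{s:comp}

\begin{definition}
Let $N$ be an $a$-mouse and $z$ a real. A \emph{$z$-structure of $N$} is a pair $(K,Q)$ obtained as follows. There is a countable normal tree on $N$, by its strategy, with last model $M$. The premouse $K\unlhd M$ has no largest cardinal, and its height is at least the index of every extender used. The real $z$ is $K$-generic, and $Q\unlhd M$ is the $Q$-structure for $K$.
\end{definition}

In this situation $Q$ is a $K$-mouse, and every subset of $a$ in $Q$ is in $N$.

\begin{definition}
Let $I(Q,q)$ be a relation between candidates and reals. A countable putative normal tree $\cT$ is \emph{$q$-guided} if $q$ is $M(\cT\restr\lambda)$-generic for each limit $\lambda\leq\lh(\cT)$, and for each limit $\lambda<\lh(\cT)$ the branch chosen at $\lambda$ is wellfounded and its $Q$-structure satisfies $I(\cdot,q)$.

For a candidate $P$, let $I^+(P)$ say that there is a real $q$ such that every $q$-guided tree $\cT$ on $P$ has these properties:
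\begin{itemize}
\item[(a)] if $\cT$ has a last model, then that model is wellfounded;
\item[(b)] if $\cT$ has limit length and $Q$ is a $Q$-structure for $M(\cT)$ with $I(Q,q)$, then $Q=Q(c,\cT)$ for some cofinal wellfounded branch $c$.
\end{itemize}
\end{definition}

We allow $I$ to be independent of $q$. A property of candidates \emph{isolates} the $a$-mouse $N$ if $N$ has the property, and every $a$-candidate with the property is comparable with $N$.

\begin{lemma}\label{l:def}
If $I\in\Gamma_k$ and $\Gamma_k$ is closed under $\forall^\omega$, then $I^+\in\Gamma_{k+1}$.
\end{lemma}
\begin{proof}
Being $q$-guided is a $\Gamma_k$ condition. So $I^+$ has the form $\exists q\,\forall\cT\,\forall Q\,(\varphi\to\psi)$, with $\varphi$ in $\Gamma_k$ and $\psi$ analytical.
\end{proof}

\begin{theorem}\label{t:comp}
Let $N$ be an $a$-mouse and $z$ a real. Suppose that for every $z$-structure $(K,Q)$ of $N$,
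\begin{itemize}
\item[(i)] $I(Q,q)$ holds for all $q$, and
\item[(ii)] $Q$ is the only $Q$-structure for $K$ which satisfies $I(\cdot,z)$.
\end{itemize}
Then $I^+$ isolates $N$.
\end{theorem}
\begin{proof}
By (ii) and induction on length, every $z$-guided tree on $N$ follows the strategy of $N$. Another use of (ii) gives (b). So $z$ witnesses $I^+(N)$.

Now let $q$ witness $I^+(P)$, and suppose that $P$ is not comparable with $N$. We build padded trees $\cT$ on $P$ and $\cU$ on $N$, with models $P_\nu$ and $N_\nu$. If $P_\nu$ and $N_\nu$ are comparable, we stop. Otherwise let $\gamma$ be the index of their least disagreement. Suppose some $E$ indexed below $\gamma$ has $\nu(E)$ inaccessible in $P_\nu||\gamma$ and induces an axiom which is false of $z\oplus q$. Then we use the least such $E$ on both sides, and call it a \emph{genericity extender}. If there is none, we use the extenders indexed at $\gamma$.

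In either case, if $\eta$ is the index used, the cardinals of $P_\nu||\eta$ are cardinals of $P_\nu||\gamma$. It follows that the indices increase, and that at a limit stage $\lambda$ the real $z\oplus q$ is generic for the common part model $K$. At such a stage we continue $\cU$ by the strategy of $N$, or by padding if it is eventually trivial. Let $Q\unlhd N_\lambda$ be the $Q$-structure for $K$. Then $(K,Q)$ is a $z$-structure, so $I(Q,q)$ holds. If $\cT\restr\lambda$ needs a branch, (b) supplies one with $Q$-structure $Q$. Thus $\cT$ remains $q$-guided, and by (a) its models are wellfounded.

The process stops at a countable stage. Otherwise both trees have cofinal branches, since $\omega_1$ is measurable, and the usual reflection argument gives compatible extenders on the two branches. The initial segment condition shows that they are a single genericity extender, and the termination proof for genericity iterations shows that its axiom was true after all.

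The last model of a nontrivial tree on a candidate is unsound. If $\cT$ were trivial, $P$ would be a proper segment of the last model of $\cU$. As $P$ projects to $a$, this would give $P\lhd N$. The same holds with the sides exchanged. So both trees are nontrivial, and they have the same last model.

Let $H$ be the model reached by the last drop on the main branch, and $\kappa$ the critical point of the iteration map from $H$. These are the same on the two sides, being a core of the last model and the critical point of the core map. Let $\nu_1$ be the stage at which $\cT$ first uses an extender $F$ with $\nu(F)>\kappa$, and define $\nu_2$ likewise for $\cU$. By symmetry assume $\nu_1\leq\nu_2$. Then $H\unlhd P_{\nu_1}$, $H\unlhd N_{\nu_2}$, and $F$ is on the sequence of $H$. No model after stage $\nu_1$ has an extender at the index of $F$, so $\nu_1=\nu_2$. Hence the least disagreement at this stage lies above $H$, and $F$ is a genericity extender. But $H$ projects to $\kappa$ or below, so $\nu(F)$ is collapsed below the disagreement. This is a contradiction.
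\end{proof}

\section{A Correctness Theorem}\label{s:corr}

Throughout this section $\alpha$ is projective-like or critical.

\begin{definition}
An $a$-mouse $N$ with $a\in N$ \emph{captures} $A\subseteq\R$ if the following holds. Whenever $\P\subseteq a$ is a poset and $\tau$ is a $\P$-name for a real, both definable over $a$ from parameters, there is $D\in N$ such that for every $N$-generic $G\subseteq\P$,
\[\tau^G\in A\iff G\cap D\neq\emptyset.\]
\end{definition}

The sets captured by $N$ form a Boolean algebra.

\begin{definition}
A $z$-structure $(K,Q)$ with $Q\neq K$ \emph{decides} $B\subseteq\R$ if there are $D'\in Q$, and a real $x$ computing $z$ and a code for $K$, such that for every $K$-generic $u\in\Delta^1_2(x)$,
\[u\in B\iff u\text{ satisfies some condition in }D'.\]
For $k>m$, a mouse $N$ is \emph{$k$-big} if for every real $z$ and every $B\in\cP_{k-1}$, some $z$-structure of $N$ decides $B$.
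\end{definition}

\begin{theorem}\label{t:corr}
If the $a$-mouse $N$ is $k$-big, then $N$ captures every set in $\cP_k$, and $\OD^\alpha_k\subseteq N$.
\end{theorem}
\begin{proof}
It suffices to capture $A=\{t:\exists v\,\langle t,v\rangle\in B\}$, where $B\in\cP_{k-1}$. Fix $\P$ and $\tau$, and suppose that no $D$ works. For each $D\in N$ choose a generic $G_D$ for which the equivalence fails. Let $u_D=\langle\tau^{G_D},v,c\rangle$, where $c$ codes $G_D$ relative to an enumeration of $a$, and $v$ witnesses $\tau^{G_D}\in A$ if that is true. Let $z$ have the countably many reals $u_D$ as its components. Take a $z$-structure $(K,Q)$ which decides $B'=\{u:\langle u_0,u_1\rangle\in B\}$, by means of $D'$ and $x$.

Let $\dot G$ be the $\B_K$-name for the subset of $a$ coded by $\dot u_2$. Let $r\in\B_K$ say that $\dot u_2$ is such a code, that $\dot G$ is a filter on $\P$ meeting all dense sets in $K$, and that $\dot u_0=\tau^{\dot G}$. Put $s\in D$ if there is $q\in D'$ such that
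\[q\wedge r\wedge[\![s'\in\dot G]\!]\neq0\quad\text{for all }s'\leq s.\tag{$*$}\]
Then $D\in Q$, so $D\in N$. Let $G=G_D$.

Suppose $\tau^G\in A$. Then $u_D$ satisfies $q\wedge r$ for some $q\in D'$. Densely many $s$ satisfy either $(*)$ or $q\wedge r\wedge[\![s\in\dot G]\!]=0$. No $s\in G$ is of the second kind, so $G$ meets $D$.

Conversely, suppose $s\in G$ and $q\in D'$ satisfy $(*)$. The conditions below $q\wedge r$ which are compatible with $[\![s'\in\dot G]\!]$ for all $s'\in G$ form the usual quotient forcing. A generic for it gives a $K$-generic $u$ which satisfies $q\wedge r$ and has $\dot G^u=G$. The set of such $u$ is $\Sigma^1_1(x)$, so we may take $u\in\Delta^1_2(x)$. Then $u\in B'$, and so $\tau^G=u_0\in A$. Thus the equivalence holds for $G_D$, a contradiction.

Now let $y\in\OD^\alpha_k$. There are $\xi<\omega_1$ and $B\in\cP_{k-1}$ such that $y(i)=j$ iff $\langle i,j,w,v\rangle\in B$ for some $v$ and some code $w$ for $\xi$. Let the components of $z$ include such a witness for each $i$, and let $(K,Q)$ decide $B$ by means of $D'$ and $x$. A code for $\xi$ is $K$-generic, so $\xi\in K$. Hence some $r_{ij}\in\B_K$ says that $\dot u$ has the form $\langle i,j,w,v\rangle$ with $|w|=\xi$. Every nonzero condition is satisfied by a $K$-generic real in $\Delta^1_2(x)$. Therefore $y(i)=j$ iff $r_{ij}$ is compatible with a member of $D'$. So $y\in Q$, and $y\in N$.
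\end{proof}

The induction step is now short. ``Every mouse'' means every $a$-mouse, for every $a$.

\begin{proposition}\label{p:step}
Suppose that every mouse is either isolated by $I$ or captures every set in $\cP_k$. Then every mouse is either isolated by $I^+$ or is $(k+1)$-big.
\end{proposition}
\begin{proof}
Let $N$ be a mouse. If there is a $z$ such that $I$ isolates $Q$ for all $z$-structures $(K,Q)$ of $N$, then Theorem \ref{t:comp} applies. Otherwise, for each $z$ there is a $z$-structure $(K,Q)$ such that $Q$ captures every set in $\cP_k$. Taking $\P=\B_K$ and $\tau=\dot u$, we see that it decides every set in $\cP_k$.
\end{proof}

\begin{corollary}\label{c:ind}
Let $j>m$, and assume $p=\emptyset$ or $j\geq m+2$. Suppose there is $I\in\Gamma_j$ such that every mouse is isolated by $I$ or is $j$-big. Then $\OD^\alpha_k$ is a mouse set for all $k\geq j$. If $\alpha$ is projective-like, it equals $A_{(\alpha,k-1)}$.
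\end{corollary}
\begin{proof}
By Lemma \ref{l:def}, Theorem \ref{t:corr} and Proposition \ref{p:step}, the hypothesis passes from $j$ to $j+1$. So we may assume $k=j$. For $y\in\OD^\alpha_k$, let $N_y$ be the least $\emptyset$-mouse over which $y$ is definable. Since $y\notin N_y$, this mouse is not $k$-big, and so $I$ isolates it. Thus $N_y$ is the only candidate of its height which satisfies $I$. Every real definable over $N_y$ is therefore a $\Gamma_k$ singleton, uniformly in any code for that height. Such reals lie in $\OD^\alpha_k$, and in $A_{(\alpha,k-1)}$ when $\alpha$ is projective-like.

Let $M$ be the union of the chain of premice $J(N_y)$, where $J$ denotes the next level. It is countable, because $\OD^\alpha_k$ is wellorderable. It is iterable, because a tree on it drops at once to a segment of some $N_y$. We have shown that $\R\cap M=\OD^\alpha_k$. The last assertion follows from $A_{(\alpha,k-1)}\subseteq\OD^\alpha_k$.
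\end{proof}

\section{Uncountable Cofinality}\label{s:unc}

\begin{theorem}\label{t:unc}
Let $\alpha$ be projective-like with $\cof(\alpha)>\omega$. Then $\Aan=\OD^\alpha_{n+1}$ is a mouse set for all $n\geq1$.
\end{theorem}
\begin{proof}
Let $I(P)$ say that $P$ has an $\omega_1$-strategy in $\Ja$. This is a $\Gamma_1$ property, and it isolates each mouse which has it.

Suppose the $a$-mouse $N$ does not satisfy $I$. Then all $a$-mice satisfying $I$ are proper segments of $N$. By Facts \ref{f:woodin} and \ref{f:bk}, $N$ contains every subset of $a$ in $L[T,a]$. So an $N$-generic $G\subseteq\P$ is generic over $L[T,a]$. Each $A\in\Gamma_1$ is the projection of a tree in $L[T]$, and so the statement $\tau^G\in A$ is absolute to $L[T,a][G]$. The set of conditions forcing it is in $L[T,a]$, and hence in $N$. Thus $N$ captures every set in $\cP_1$.

Since $\cof(\alpha)>\omega$, the class $\Gamma_1$ is closed under $\forall^\omega$. By Lemma \ref{l:def} and Proposition \ref{p:step}, Corollary \ref{c:ind} applies to $I^+$ with $j=2$.
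\end{proof}

\section{Mice on a Cone}\label{s:cone}

A \emph{degree predicate} $Y$ assigns to each Turing degree $d$ a set $Y_d$ of reals recursive in $d$. We write $x\in d$ when $x$ has degree exactly $d$, and then put
\[Y(x)=\{e:\{e\}^x\in Y_d\}\oplus x''.\]
If $u\equiv_Tx$, then $Y(u)$ is many-one reducible to $Y(x)$, uniformly in an index for $u$ from $x$. The next lemma is Wadge's lemma in the form suited to degrees; compare \cite{St2}.

\begin{lemma}\label{l:wadge}
Let $Y,Z$ be degree predicates. There is a continuous $\pi$ such that one of the following holds for all $d$ in a cone, all $x\in d$ and all $u\leq_Tx$:
\begin{itemize}
\item[(a)] $u\in Y_d\iff\pi(u\oplus x)\in Z_d$;
\item[(b)] $u\in Z_d\iff\pi(u\oplus x)\notin Y_d$.
\end{itemize}
\end{lemma}
\begin{proof}
Player I plays $s_0\oplus s_1$ and II plays $t_0\oplus t_1$. Let $d$ be the degree of the whole run. Player II wins iff $(s_0\in Y_d\Leftrightarrow t_0\in Z_d)$. If $x$ computes a winning strategy for one player, then playing $u\oplus x$ against it gives a run of the degree of $x$. We get (a) if II wins, and (b) if I wins.
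\end{proof}

\begin{theorem}\label{t:cone}
Let $Y$ be a degree predicate. Suppose that for a cone of $x$ there is an $x$-mouse over which $Y(x)$ is definable, and let $N_x$ be the least one. Then there is a real $x_0$ such that for $x\geq_Tx_0$, the code of $N_x$ is arithmetical in $x_0\oplus Y(x)$, uniformly in $x$.
\end{theorem}
\begin{proof}
We may assume $N_x$ is not the bottom level, so that $Y(x)\notin N_x$. For $x\in d$ the mice $N_x$ are reorganizations of one another. They have the same universe, projecta and standard parameters, and truth translates uniformly among them.

\medskip\noindent\textbf{Claim.} \emph{For a cone of $x$, every real in $N_x$ is recursive in $Y(x)$.}

Suppose not. For $x$ in a cone, take the least mouse $P\lhd N_x$, and then the least $j$, such that the $\Sigma_j$ theory of $P$ in parameters recursive in $x$ is not recursive in $Y(x)$. This theory depends only on the degree of $x$, so it is a degree predicate $Z$, and $Z(x)\in N_x$. By Lemma \ref{l:wadge}, either $Y(x)\leq_TZ(x)$ or $Z(x)\leq_TY(x)$ on a cone. Both are impossible. This proves the Claim.
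\medskip

Let $k$ be such that $\rho_{k+1}(N_x)=\omega<\rho_k(N_x)=\rho$. We may assume that $k$ is constant. Each true $r\Sigma_{k+1}$ statement is witnessed at some least stage below $\rho$. For $\zeta<\rho$, let $t_\zeta(x)$ be the set of pairs $(\psi,i)$ such that $u=\{i\}^x$ has the degree of $x$, and the $r\Sigma_{k+1}$ statement $\psi$ about the standard parameter is witnessed in $N_u$ before stage $\zeta$. The set $t_\zeta(x)$ is in $N_x$, and so is its prewellordering by stages. The sets $t_\zeta(x)$ and $t_\zeta(u)$, for $u\equiv_Tx$, differ only by a translation of indices. The code of $N_x$ is arithmetical in $t(x)=\bigcup_{\zeta<\rho}t_\zeta(x)$, so it suffices to define $t(x)$. Put
\begin{align*}
X_d&=\{\langle e\rangle\conc u: u\in d\text{ and }\{e\}^{Y(u)}=t_\zeta(u)\text{ for some }\zeta<\rho\},\\
W_d&=\{\langle j\rangle\conc u: u\in d\text{ and }j\in Y(u)^{(5)}\}.
\end{align*}
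Apply Lemma \ref{l:wadge} to $W$ and $X$, and let $x$ compute $\pi$.

In case (b), $X(x)$ is uniformly arithmetical in $Y(x)$ and $\pi$. By the Claim, $t(x)$ is the union of the sets $\{e\}^{Y(x)}$ with $\langle e\rangle\conc x\in X_d$, so we are done.

In case (a) we have $e_j$ and $u_j$, computed uniformly from $j$, $x$ and $\pi$, such that
\[j\in Y(x)^{(5)}\iff\langle e_j\rangle\conc u_j\in X_d.\]
For $j\in Y(x)^{(5)}$, let $\zeta_j$ be least with $\{e_j\}^{Y(u_j)}=t_{\zeta_j}(u_j)$. Suppose the $\zeta_j$ are bounded by some $\zeta<\rho$. Then $j\in Y(x)^{(5)}$ iff $u_j\in d$ and $\{e_j\}^{Y(u_j)}=t_{\zeta'}(u_j)$ for some $\zeta'\leq\zeta$. These $t_{\zeta'}$ are the initial segments of the stage prewellordering of $t_\zeta(x)$, which is recursive in $Y(x)$ by the Claim. So $Y(x)^{(5)}$ is $\Sigma^0_3$ in $Y(x)$, which is absurd. Hence the $\zeta_j$ are cofinal in $\rho$. Then $t(x)$ is the union of the translations of the sets $\{e_j\}^{Y(u_j)}$ for $j\in Y(x)^{(5)}$, and again we are done.
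\end{proof}

\section{Critical Ordinals}\label{s:crit}

Fix a critical $\alpha$, with $\mu$, $m$ and $p$ as above. Write
\[\Sigma=\Gamma_m,\qquad\Pi=\forall^\R\Sigma=\neg\Gamma_{m+1},\qquad\Delta=\Pi\cap\Gamma_{m+1}.\]
Let $S$ be the universal $\Sigma$ set of Fact \ref{f:scales}, with norm relations $\leq^*$ and $<^*$. By the First Periodicity Theorem $\Pi$ is a Spector pointclass. So it is closed under the quantifier $\exists u\in\Delta(x)$ \cite[6B.1, 4D.3]{Mo}. The class $\Gamma_{m+1}$ is closed under ``for comeager many,'' since witnesses can be chosen continuously on a comeager set. Hence so is $\Delta$.

Fix a real $x_0$ such that $\Sigma(x_0)$ has the scale property, $\Sigma\subseteq\Delta(x_0)$, and $x_0$ computes a sequence of members of $S$ which is cofinal in the norm. We will increase $x_0$ finitely often. By the Third Periodicity Theorem \cite[6E.1]{Mo}, for $x\geq_Tx_0$:
\begin{itemize}
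\item[$(\dagger)$] A player who wins a game in which his payoff set is $\Sigma(x)$ has a winning strategy in $\Delta(x)$. In particular, each nonempty $\Sigma(x)$ set has a member in $\Delta(x)$. Both are obtained uniformly in $x$.
\end{itemize}

Put $u\in C(x)$ if there are $\xi<\omega_1$ and $B\in\Gamma_{m+1}(x)$ such that, for every code $w$ for $\xi$, $u$ is the only solution of $B(u,w)$. The set $C(x)$ depends only on the degree of $x$, and it is closed under joins and under $\Delta$-reducibility.

\medskip
\noindent\textbf{The Sets $C(x)$}
\medskip

The next lemma is part of $Q$-theory \cite{KMS}. The argument for (c) is Kechris's \cite{Ke}.

\begin{lemma}\label{l:q}
Let $x\geq_Tx_0$.
\begin{itemize}
\item[(a)] Every $\Pi(x)$ subset of $\omega$ is in $C(x)$.
\item[(b)] Let $\omega\leq\xi<\omega_1$. If $u\in C(x\oplus x_g)$ for comeager many $g\in\xi^\omega$, then $u\in C(x)$.
\item[(c)] If a $\Pi(x)$ set of reals meets $C(x)$, then it meets $\Delta(x)$.
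\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $J\subseteq\omega$ have a $\Pi(x)$-norm onto $\theta$, with relations $\leq_J^*$ and $<_J^*$. Consider the sets $X\subseteq\omega$ for which there is a surjection $r:X\to\theta$ such that, for all $n\in X$ and $n'\in\omega$:
\begin{itemize}
\item[(i)] if $n'\notin X$ or $r(n)<r(n')$, then not $n'\leq_J^*n$;
\item[(ii)] if $n'\in X$ and $r(n)\leq r(n')$, then not $n'<_J^*n$.
\end{itemize}
This is a $\Gamma_{m+1}(x)$ condition on $X$ and a code for $\theta$, and $J$ satisfies it. If $X$ satisfies it and $n\in X\setminus J$, then $J\subseteq X$, and (ii) forces $r(n)\geq\theta$. So $X\subseteq J$. By (i), $X$ is an initial segment of $J$ of length at least $\theta$. So $X=J$.

(b) A wellordered union of meager sets is meager. So one relation $B$ and one ordinal $\theta$ define $u$ from $x\oplus x_g$ for comeager many $g$ in some neighborhood $s$. Then $u$ is the only real which satisfies $B$ for comeager many $g$ in $s$. This is a $\Gamma_{m+1}(x)$ definition from the ordinals $\xi$, $\theta$ and $s$.

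(c) Let $P$ be the set. Say that $\xi$ is \emph{good} if $P$ meets $\Delta(x\oplus w)$ for every code $w$ for $\xi$. This is $\Pi(x)$ in the codes. Let $\xi_0$ be the least good ordinal. The set of codes for ordinals $\leq\xi_0$ is $\Gamma_{m+1}(x)$; write it as $\{w:\exists v\,\neg S_0(w,v)\}$ with $S_0\in\Sigma(x)$. Let I play $(w,v)$ and II play $w'$. Player II wins iff $w'\in\WO$, and either $S_0(w,v)$ or $w$ codes an ordinal below $|w'|$. She can win with a constant play, so by $(\dagger)$ she has a winning strategy $\tau\in\Delta(x)$. The plays produced by $\tau$ form a $\Sigma^1_1(\tau)$ subset of $\WO$. By boundedness $\xi_0$ has a code recursive in $\tau$, and so $P$ meets $\Delta(x)$.
\end{proof}

\begin{lemma}\label{l:cone}
For a cone of $x$, if $u\in C(x)$, then the least $x$-mouse over which $u$ is definable is in $C(x)$. Hence every $x$-mouse either belongs to $C(x)$ or contains $C(x)$.
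\end{lemma}
\begin{proof}
Otherwise there are counterexamples $u$ for all $x$ in a cone. For $x\in d$, let $\xi(d)$ be the least infinite ordinal from which a counterexample is defined. Let $U$ be universal for $\Pi$, and put
\[Y_d=\{v\leq_Td: U(v,w)\text{ for every code $w$ for }\xi(d)\}.\]
Some counterexample $u$ is recursive in $Y(x)$. By Lemma \ref{l:q}(a) and (b), $Y(x)\in C(x)$. By Theorem \ref{t:cone}, the least mouse over which $Y(x)$ is definable is in $C(x)$. The least mouse for $u$ is a segment of it, a contradiction.
\end{proof}

We take $x_0$ in this cone.

\medskip
\noindent\textbf{Iteration Strategies}
\medskip

Let $x$ compute a code for $a$. An $a$-candidate $Q$ is \emph{$x$-certified} if it has an $\omega_1$-strategy given by a total $\Delta(x\oplus Q)$ function on codes for trees. This is a $\Pi$ property of $x$ and $Q$. Indeed, it says that some $\Pi$-recursive partial function is total and gives a strategy. Granted totality, the second clause involves only universal real quantifiers over $\Delta$ conditions. Note that a certified candidate is a mouse, whatever $x$ may be.

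Call a mouse \emph{low} if it has a strategy in $J_\mu(\R)$. Lowness is a $\Sigma$ property, and small forcing does not affect it. A premouse which embeds elementarily into a low mouse is low, by copying. The reals in low $x$-mice are those in $\OD^{<\alpha}(x)$. Let $R(a)$ be the least $a$-mouse which is not low, if there is one.

\begin{lemma}\label{l:cert}
For a cone of $x$, every $x$-mouse in $C(x)$ is $x$-certified, by a function which is obtained uniformly.
\end{lemma}
\begin{proof}
The relation $v\notin\OD^{<\mu}(x)$ is in $\Ja$. After increasing $x_0$, $(\dagger)$ gives a $\Delta(x_0)$ function which picks such a $v$ for each $x$. Apply Theorem \ref{t:cone} to the degree predicate given by its graph. The resulting mouse is not low, and $R(x)$ is its first projecting segment which is not low. So after another increase, $x\mapsto R(x)$ is a $\Delta(x_0)$ function on the cone above $x_0$.

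Let $x_0\in a$. The set of pairs $(s,\psi)$ such that $R(x_h)\models\psi$ for comeager many $h$ extending $s$ is ordinal definable from $a$. It belongs to no low $a$-mouse, since otherwise the theory of $R(x_h)$ would belong to a low $x_h$-mouse for some $h$. So $R(a)$ exists. For generic $h$ we have $R(a)[h]=R(x_h)$. By category quantification, $a\mapsto R(a)$ is $\Delta(x_0)$ in the codes.

Write $S=\bigcup_nA_n$ with $A_n\in\Ja$. We may assume that each $A_n$ is ordinal definable from $x_0$ below level $\alpha$. Regard $A_n$ as a degree predicate; then $A_n(x)$ belongs to a low $x$-mouse. Let $Z$ be the degree predicate given by the $\Sigma_j$ theory of $R(x)$, where $j$ is fixed so that $Z(x)\notin R(x)$ on a cone. Case (b) of Lemma \ref{l:wadge} is impossible for $A_n$ and $Z$, so case (a) holds for each $n$. Let $x_0$ compute all these reductions and the bases of their cones. Then for $x\geq_Tx_0$, the restriction of $S$ to reals recursive in $x$ is definable over $R(x)$ from $x$ and $x_0$, uniformly.

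Now let $Q\in C(x)$ be an $x$-mouse. We claim that $Q(b,\cT)\unlhd R(M(\cT))$ whenever its strategy picks $b$ for $\cT$. The lemma follows, since the function which picks the unique such $b$, if there is one, is $\Delta(x)$.

Suppose instead that $R(K)\lhd Q'=Q(b,\cT)$, where $K=M(\cT)$. Let $y$ be the code of $Q$. Then $y$ is the only solution of $\exists v\,\neg S_0(y,v,w)$ for $|w|=\xi$, for some $S_0\in\Sigma(x)$ and some $\xi$. Fix such $v$ and $w$. Iterate $Q'$ below the height of $K$ to make $\langle y,v,w\rangle$ generic, obtaining $i:Q'\to Q''$ and $K''=i(K)$. The mouse $i(R(K))$ is not low, so $R(K'')\lhd Q''$. Also $\xi\in K''$.

For any $(u,h)$ generic over $Q''$ for $\B_{K''}\times\Col(\omega,K'')$, we have $R(K'')[u][h]=R(x\oplus u\oplus x_h)$. So this model decides $S_0(u)$ by a fixed formula. Therefore $y(i)=j$ iff some condition forces that $\dot u=\langle y',v',w'\rangle$ with $|w'|=\xi$, $y'(i)=j$ and $\neg S_0(\dot u)$. Hence $y\in Q''$, and so $y\in Q$, which is absurd.
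\end{proof}

We take $x_0$ in this cone also.

\medskip
\noindent\textbf{Removing the Parameter}
\medskip

Let $z\geq_Tx_0$. Call a $z$-structure $(K,Q)$ \emph{simple} if either $Q$ is low, or $Q[z][h]\in C(z\oplus x_h)$ for all $h\subseteq\Col(\omega,K)$ generic over $Q[z]$. If $(K,Q)$ is not simple, then by Lemma \ref{l:cone} one generic extension of $Q$ is very closed. We must turn this into information about $Q$ itself.

\begin{lemma}\label{l:hom}
A $z$-structure which is not simple decides every set in $\cP_{m+1}$.
\end{lemma}
\begin{proof}
Let $\delta$ be the height of $K$. Fix $h$ with $Q[z][h]\notin C(x)$, where $x=z\oplus x_h$. Every $x$-mouse in $C(x)$ is a proper segment of $Q[z][h]$. Let $\sigma$ be the set of reals in $\Delta(x)$.

\medskip\noindent\textbf{Claim 1.} \emph{There is $W\lhd Q$ such that $\sigma=\R\cap W[z][h]$, and every subset of $\delta$ in $L[W]$ is in $Q$.}

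For $u\in\sigma$, let $N_u$ be the least $x$-mouse over which $u$ is definable. By Lemmas \ref{l:cone} and \ref{l:cert}, $N_u$ is in $C(x)$ and is $x$-certified. It is the only $x$-certified candidate which is minimal for defining $u$. By Lemma \ref{l:q}(c), $N_u\in\sigma$. So the union $W^*$ of the $N_u$ has $\sigma$ as its set of reals.

The complete $\Pi(x)$ subset of $\omega$ is in $C(x)\setminus\sigma$. So $W^*$ is a proper segment of a mouse in $C(x)$, and the sharp of that mouse is also in $C(x)$. Passing back to $Q$ proves the Claim.

\medskip\noindent\textbf{Claim 2.} \emph{If $B\in\cP_{m+1}$, then $B\cap\sigma$ is definable in $L(\sigma)$ from $\sigma$ and ordinals.}

By $(\dagger)$, $f[\sigma]$ is a $\Sigma_m$-elementary substructure of $\Ja$ whose reals are $\sigma$. It collapses to some $J_{\bar\alpha}(\sigma)$. This proves the Claim for sets in $\Sigma$.

Next let $P=\{v:\forall u\;(v,u)\in S\}$. In the game $G(v',v)$, player I plays $u'$, player II plays $u$, and II wins unless $(v,u)<^*(v',u')$. For $v,v'\in\sigma$, put $v'\preceq v$ if II has a winning strategy in $\sigma$. Being a winning strategy for II is a $\neg\Sigma$ property. So $\preceq$ is definable in $L(\sigma)$ from $\sigma$ and ordinals.

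If $v'\in P$, the payoff for II is $(v',u')\leq^*(v,u)$, which is in $\Sigma$. By $(\dagger)$, in this case $v'\preceq v$ iff II wins $G(v',v)$. So by the proof of the First Periodicity Theorem, $\preceq$ prewellorders $P\cap\sigma$, say in length $\theta$. If $v'\in P$ and $v\notin P$, a play of a counterexample for $v$ shows that $v'\preceq v$ and $v\not\preceq v'$. Hence $P\cap\sigma$ consists of the $v$ whose $\preceq$-predecessors, including $v$, are prewellordered with $v$ of rank less than $\theta$. This proves the Claim for sets in $\Pi$. The definition does not mention $x_0$.

A set in $\exists^\R\cP_m$ is a finite union of sets of the form $\exists v\,((e,u,v)\in S\wedge\neg S_1(u,v))$, with $S_1\in\Sigma$. Since $\sigma\cap S$ is cofinal in the norm, such a statement is equivalent to
\[\exists s\in\sigma\cap S\;\;\exists v\,\bigl(\neg(s<^*(e,u,v))\wedge\neg S_1(u,v)\bigr).\]
The part beginning with $\exists v$ is in $\neg\Pi$. This proves the Claim.
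\medskip

Fix $B\in\cP_{m+1}$, and let $\psi(u,\sigma)$ be the definition given by Claim 2. Work over $L[W]$ with the forcing $\B_K\times\Col(\omega,\delta)$, and let $\dot\sigma$ name $\R\cap W[\dot u][\dot h]$. Let $D'$ be the set of $q\in\B_K$ such that $(q,\emptyset)$ forces $\psi(\dot u,\dot\sigma)$. By Claim 1, $D'\in Q$.

Let $u\in\sigma$ be $K$-generic. The $\mathrm{ZF}^-$ levels of $W$ are cofinal, and we apply the absorption property of the collapse in one which contains a name for $u$. This gives $h'$ such that $(u,h')$ is generic over $L[W]$ and $W[u][h']=W[z][h]$. The finite permutations which witness the homogeneity of $\Col(\omega,\delta)$ do not change the value of $\dot\sigma$. So $\psi(u,\sigma)$ holds iff $u$ satisfies a condition in $D'$. As $\Delta^1_2(x)\subseteq\sigma$, the set $D'$ and the real $x$ show that $(K,Q)$ decides $B$.
\end{proof}

\begin{theorem}\label{t:crit}
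Let $\alpha$ be critical and $k\geq m(\alpha)+2$. Then $\OD^\alpha_k$ is a mouse set. If $\alpha$ is the successor of the end of a strong gap, it equals $A_{(\alpha,k-1)}$.
\end{theorem}
\begin{proof}
For a $K$-candidate $P$ and a real $q$, let $I(P,q)$ say:
\begin{quote}
there is a real $x$ coding $K$ and $P$ such that every $(x\oplus q)$-certified $K$-candidate with a code in $\Delta(x\oplus q)$ is comparable with $P$.
\end{quote}
By bounded quantification $I\in\Gamma_{m+1}$, so $I^+\in\Gamma_{m+2}$. Every mouse satisfies $I(\cdot,q)$ for \emph{every} $q$. For this reason we never have to express that $q$ is a suitable parameter. By Corollary \ref{c:ind}, it suffices to show that each mouse $N$ is isolated by $I^+$ or is $(m+2)$-big.

Suppose that for every $z\geq_Tx_0$, some $z$-structure of $N$ is not simple. For any $z$, a $(z\oplus x_0)$-structure is a $z$-structure. So $N$ is $(m+2)$-big by Lemma \ref{l:hom}.

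Otherwise fix $z\geq_Tx_0$ such that all $z$-structures $(K,Q)$ of $N$ are simple. We verify (ii) of Theorem \ref{t:comp}. First we show that if $x$ codes $K$, then $Q$ is in $C(x\oplus z)$ and is $(x\oplus z)$-certified.

If $Q$ is low, it is the only low $K$-mouse of its height, and its strategy picks the branch with a low $Q$-structure. Both assertions follow from $\Sigma\subseteq\Delta(x_0)$.

If $Q$ is not low, use the enumeration $x$ to turn each $g\in\omega^\omega$ into $h:\omega\to K$. For comeager many $g$ we have $Q[z][h]\in C(z\oplus x_h)$, and so $Q\in C(x\oplus z\oplus g)$. By Lemma \ref{l:q}(b), $Q\in C(x\oplus z)$. Given a tree on $Q$, take the branch which the function of Lemma \ref{l:cert} picks for its lift to $Q[z][h]$, for comeager many $g$. This is a $\Delta(x\oplus z\oplus Q)$ function, and it gives the strategy of $Q$.

Now let $P\neq Q$ be a $Q$-structure for $K$, and let $x$ code $K$ and $P$. The set of $(x\oplus z)$-certified $K$-candidates incomparable with $P$ is $\Pi(x\oplus z)$, and it contains $Q$. By Lemma \ref{l:q}(c) it has a member in $\Delta(x\oplus z)$. So $I(P,z)$ fails. Theorem \ref{t:comp} now shows that $I^+$ isolates $N$.
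\end{proof}

\section{Conclusions}\label{s:concl}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\cof(\alpha)>\omega$, use Fact \ref{f:woodin} for $n=0$ and Theorem \ref{t:unc} for $n\geq1$. Suppose $\alpha$ succeeds a strong gap $[\mu,\gamma]$. Then $A_{(\alpha,0)}=\OD^{<\mu}$ is a mouse set by Facts \ref{f:martin} and \ref{f:woodin}, and Theorem \ref{t:crit} covers $n\geq2$. The remaining $\alpha$ fall under Theorem \ref{sch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} we may assume that $\alpha$ is not projective-like. Then $\alpha$ lies in a gap beginning at an admissible $\mu$, where we regard the last gap as unbounded. We have $\OD^{<\mu}\subseteq\OD^\alpha_k$ (see \cite[\S1]{ScSt}), and $\OD^{<\mu}$ is a mouse set. If $\alpha$ does not end the gap, the two sets are equal by $\Sigma_1$ reflection. If $\alpha$ ends a strong gap, they are equal by Fact \ref{f:martin}. So suppose that $\alpha$ ends a weak gap, and let $m=m(\alpha)$. Theorem \ref{t:crit} covers $k\geq m+2$.

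It remains to recall why $\OD^\alpha_m=\OD^{<\mu}$. For $m=1$ this is $\Sigma_1$ reflection. Let $m>1$, and let $y$ be defined from $\xi$ by a $\Sigma_m$ formula. We may assume that the formula begins by quantifying existentially over codes for $\xi$. Take the $\Sigma_{m-1}$ Skolem hull of $\R$, a witness to the formula, and the parameters of the Skolem function. By the minimality of $m$, the hull collapses to $J_{\alpha'}(\R)$ with $\alpha'<\alpha$. The formula holds of $y$ there. It holds of no other real there, since $\Sigma_m$ statements go up along the uncollapse. So $y\in\OD^{<\alpha}=\OD^{<\mu}$.
\end{proof}

\begin{remark}\label{left}
The case left open is $k=m(\alpha)+1$ for critical $\alpha$. For Rudominer's conjecture, this is the single set $A_{(\alpha,1)}$ at each successor $\alpha$ of a strong gap. Lemma \ref{l:cone} shows that $A_{(\alpha,1)}(x)$ is the set of reals of an iterable $x$-premouse for a cone of $x$. Our way of passing from the cone to $x=\emptyset$ is to make the base of the cone generic at a Woodin cardinal, and this uses up one real quantifier. At the first level above the gap there is none to spare.
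\end{remark}

\end{document}
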